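\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\PE}{\mathcal P_E}
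\newcommand{\PEb}{\overline{\mathcal P}_E}
\newcommand{\VE}{\mathcal V_E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\St}{St}

\title{Spinor Sheaves for Elliptic Curve Convolution, and the Classification of Sheaves of $G_2$-type in Rank One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an irreducible perverse sheaf of rank at most two on an elliptic curve to have Tannaka group $G_2$, in every characteristic and for arbitrary ramification. In characteristic zero the answer is an explicit list, of which the seven-point sheaves are a special case. In odd characteristic $G_2$ already occurs in rank one. The proof uses no computer: it shows that a spinor sheaf is forced to contain a skyscraper.
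\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $E$ be an elliptic curve over an algebraically closed field $k$ of characteristic $p\geq0$, with sum map $s\colon E\times E\to E$, and let $\ell\neq p$. The convolution
\[
K_1*K_2=Rs_*(K_1\boxtimes K_2)
\]
turns the semisimple perverse $\Ql$-sheaves without lisse summand into a Tannakian category $\PE$. An object $K$ thus becomes a faithful representation, of dimension $\chi(K)$, of a reductive group $G_K$.

Katz \cite{Ka} found sheaves with $G_K\simeq G_2$ in the cohomology of Beauville's elliptic surfaces, and asked for a conceptual explanation. Collas, Dettweiler, Reiter and Sawin \cite[Thm.~4.2.4]{CDRS} extended his result to all \emph{seven-point sheaves}. These have rank two, unipotent monodromy at seven distinct points $0,\pm a_1,\pm a_2,\pm(a_1+a_2)$, and are pulled back under $\pi\colon E\to E/{\pm1}=\PP^1$ from a local system with four unipotent singularities. Their proof rests on a Magma computation of $K*K$.

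\medskip

In this paper we \emph{characterize all irreducible $K$ of generic rank at most two with $G_K\simeq G_2$, with no hypothesis on $p$ or on the ramification} (Thm.~\ref{main}). There are two cases.
\begin{enumerate}[i)]
\item \emph{Let $p\neq2$, and let $K$ have rank two and be tame at the origin. Then $G_K\simeq G_2$ if and only if $K=j_*(\pi^*M\otimes\eta)[1]$, where $M$ is irreducible of rank two, has nontrivial unipotent monodromy at $\infty$, and has conductor $\sum_i[\pi(a_i)]$ on $\mathbb A^1$ for three nonzero points with $a_1+a_2+a_3=0$.} Here $M$ must not be unipotent at $\pi(a_i)$ if $2a_i=0$, and $\eta$ is an explicit rank one sheaf, unique up to a lisse twist (Def.~\ref{datum}).
\item \emph{In all other cases, $G_K\simeq G_2$ if and only if $K$ is self-dual, $\chi(K)=7$, and the local Tannaka group $H_K$ is contained in $G_2$.} The group $H_K$ depends only on the local monodromy of $K$ (\S\ref{sec:local}).
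\end{enumerate}
For $p=0$ only the first case occurs. In it the points $a_i$ may collide, and the monodromy at them need be neither unipotent nor tame. For instance, the Legendre family gives sheaves of $G_2$-type and of geometric origin on every $E$ with $p\neq2$. The local criterion of ii) is false in case i), because of a global sign (Rem.~\ref{rem:sign}). The second case contains sheaves of \emph{rank one}, on every elliptic curve of odd characteristic (Prop.~\ref{rankone}). In rank three and higher we obtain no classification, only generators for $G_K$ over $\CC$ (Cor.~\ref{density}).

\medskip

The idea is the following. A self-dual $K$ with $G_K=\SO_7$ and local data of $G_2$-type has a spinor sheaf $S$, which is irreducible and has the same rank as $K$. Up to the sign just mentioned, the vanishing cycles of $S$ are those of $\delta_0\oplus K$, and no irreducible sheaf of rank at most two has such vanishing cycles. Most of the work lies in constructing $S$.

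Several of the tools are due to others. The description of Tannaka groups by Fourier--Mukai transforms, and the diagonalizable subgroup defined by the singular points, come from Kr\"amer \cite{Kr}. Local convolution goes back to Deligne and Laumon, and we use it in Illusie's form \cite{Il}. The relation between rectilinear transport, Stokes automorphisms and additive convolution is developed by Kapranov and Soibelman \cite{KS}. Lifting covers to characteristic zero at the cost of extra branch points is an idea of Garuti \cite{Ga}, refined by Sa\"idi \cite{Sa}. We prove the variants that we need.

\medskip

Section~\ref{sec1} sets up the global and local Tannakian categories. Section~\ref{sec2} treats Stokes factors over $\CC$. Spinor sheaves are constructed in Section~\ref{sec3}, and Section~\ref{sec4} contains the main theorem and the examples.

\medskip

\noindent\emph{Convention.} We write $\iota=[-1]$ and normalize $\pi(0)=\infty$. The letter $j$ denotes the inclusion of a dense open subset, $\rk$ the generic rank, and $I_a$ the inertia group at $a$. Tame characters at different points are compared through the canonical isomorphisms of the tame inertia groups. For $p\neq2$, $\rho$ is the tame character of order two.

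\section{Global and Local Convolution}\label{sec1}

\subsection{The Tannakian Category}
We refer to \cite{Ka}, \cite{KW} and \cite[\S1]{CDRS} for the following facts. The quotient $\PEb$ of the category of perverse sheaves by the lisse ones is Tannakian, with unit $\delta_0$, dimension $\chi$ and dual $X^\vee=\iota^*\mathbb DX$. Its semisimple objects form $\PE$. By the Levi decomposition, a tensor functor from the representations of a reductive group to $\PEb$ can be \emph{semisimplified}: there is a tensor functor to $\PE$ whose values have the same constituents.

An irreducible $K=j_*L[1]$ is self-dual if and only if there is a perfect pairing $L\otimes\iota^*L\to\Ql$. Because of the shift, $K$ is orthogonal if and only if this pairing is antisymmetric. A rank one sheaf which is lisse at a fixed point of $\iota$ carries no antisymmetric perfect pairing near that point.

\begin{lem}\label{rank}
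For $X,Y\in\PE$ one has
\[
\rk(X*Y)=\rk(X)\chi(Y)+\chi(X)\rk(Y),\qquad \rk(\wedge^2X)=(\chi(X)-2)\rk(X).
\]
The objects with $\chi=1$ are the skyscrapers $\delta_a$.
\end{lem}

\begin{proof}
The first formula is \cite[Lem.~1.2.4]{CDRS}. Applied to $X*X^\vee=\delta_0$ it gives the last claim. It also reduces the second formula to the case $X=j_*L[1]$, say of rank $r$.

For general $y$, the stalk of $\wedge^2X$ at $y$ is the cohomology of the descent of $j_*L(x)\otimes j_*L(y-x)$ to $E/(x\sim y-x)=\PP^1$. This descent has rank $r^2$. Its conductors at the images of the singular points add up to $r\chi(X)$. At a branch point it is the sum of an unramified sheaf and $\binom r2$ copies of the character of the double cover, and the conductors of this character add up to $4$ in every characteristic. The Euler--Poincar\'e formula gives $-2r^2+r\chi(X)+4\binom r2=r(\chi(X)-2)$.
\end{proof}

\subsection{Embedding Problems}
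Wild ramification is handled by the following lemma. Its first case is well known, cf.~\cite{Ha1}.

\begin{lem}\label{embed}
Let $p>0$, and let $\mathcal D_i\to\mathcal G$ be either
\begin{enumerate}[a)]
\item the inertia groups at some punctures of a smooth affine curve over $k$, mapping to its fundamental group; or
\item the decomposition group of one rank one valuation in the absolute Galois group of $\mathcal K(t)$, where $\mathcal K$ is algebraically closed of characteristic zero.
\end{enumerate}
Let $\Gamma\to Q$ be a surjection of profinite groups whose kernel $A$ is a finite $p$-group. Let $\alpha\colon\mathcal G\to Q$ be a homomorphism and let $\beta_i\colon\mathcal D_i\to\Gamma$ lift $\alpha|_{\mathcal D_i}$. Then $\alpha$ has a lift whose restriction to each $\mathcal D_i$ is $A$-conjugate to $\beta_i$.
\end{lem}

\begin{proof}
By induction we may assume $A$ elementary abelian. As $\operatorname{cd}_p\mathcal G\leq1$, some lift exists, and it suffices to show that $H^1(\mathcal G,A)\to\prod H^1(\mathcal D_i,A)$ is onto.

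In case a) we may use all the punctures. The cokernel then embeds in $H^2(C,j_!A)$, where $C$ is the complete curve. This group vanishes because $A$ is $p$-torsion \cite[X, 5.2]{SGA4}.

In case b), write $A$ as a quotient of a sum of modules induced from $\ZZ/p$ on open subgroups. Since $\operatorname{cd}_p\mathcal D\leq1$, the functor $H^1(\mathcal D,-)$ is right exact, so it suffices to treat such an induced module. By Shapiro's lemma and Kummer theory, we need that a finite extension $F$ of $\mathcal K(t)$ satisfies $F^\times\twoheadrightarrow\prod_wF_w^\times/F_w^{\times p}$, where the $F_w$ are its henselizations above the given valuation. This is weak approximation together with Hensel's lemma.
\end{proof}

\subsection{The Local Tannaka Group}\label{sec:local}
Let $\VE=\bigoplus_{a\in E(k)}\Rep(I_a)$, where the representations are continuous and $\ell$-adic. Vanishing cycles give an exact functor $\varphi=\bigoplus_a\varphi_a\colon\PEb\to\VE$, with
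\[
\varphi_a(\delta_a)=\one,\qquad\varphi_a(j_*L[1])=L/L^{I_a}.
\]

\begin{prop}\label{local}
The category $\VE$ is Tannakian for a product $\star$ which adds the supporting points, and $\varphi$ is a tensor functor. Moreover:
\begin{enumerate}[i)]
\item on tame characters, $\star$ is the usual product;
\item the Tannakian dimension of $U\in\Rep(I_a)$ is $\dim U=\rk U+\operatorname{Swan}U$;
\item the Tannakian determinant of a character of $I_a$ is its tame part, placed at a multiple of $a$.
\end{enumerate}
\end{prop}

\begin{proof}
For constructible complexes $X,Y$ on strict localizations $E_{(x)},E_{(y)}$, let $X\star Y$ be the direct image of $X\boxtimes Y$ under $s\colon(E\times E)_{(x,y)}\to E_{(x+y)}$. Wherever one factor is lisse, $s$ is universally locally acyclic for $X\boxtimes Y$, since in suitable coordinates it is a projection and the other factor comes from the fibre. So the pair is $\Psi$-good \cite[1.7(c)]{Il}. Hence $X\star Y$ is constructible, and the K\"unneth formula for nearby cycles \cite[Thm.~2.3]{Il} identifies every iterated product with the direct image of the external product under the localized $n$-fold sum. This gives the associativity and commutativity constraints.

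The complexes with constant cohomology form an ideal, and vanishing cycles identify the quotient with the derived category of the generic point. On this quotient $\star$ is $t$-exact, because vanishing cycles preserve perversity. We get an exact tensor product on $\VE$. By proper base change, restriction to the strict localizations induces isomorphisms
\[
\varphi_b(X*Y)\simeq\bigoplus_{x+y=b}\varphi_x(X)\star\varphi_y(Y)
\]
compatible with the constraints.

If $t$ is a parameter at $0$, then $t(x+y)$ is the sum of two local equations for the axes. A tame character does not depend on the choice of such an equation. So i) reduces to the additive case \cite[\S5]{Il}. In particular tame characters are invertible, and ii) holds for tame objects.

Let $U\in\Rep(I_a)$ have image $\Gamma$, and choose $b\neq a$. The map from $I_a$ to the tame quotient of $\Gamma$ extends to $\pi_1(E\smallsetminus\{a,b\})$, and this quotient splits. By Lem.~\ref{embed}~a), $U$ therefore extends to a lisse sheaf $N$ on $E\smallsetminus\{a,b\}$ which is tame at $b$. Thus $\varphi(j_!N[1])=U\oplus U'$ with $U'$ tame. It follows that $U$ is dualizable and killed by an exterior power, so $\VE$ is Tannakian by \cite[Thm.~7.1]{De}. Comparing $\dim U+\dim U'=\chi(j_!N[1])$ with the Euler--Poincar\'e formula gives ii). If $U$ is a character, then $U'$ is the inverse of its tame part. As the determinant of $j_!N[1]$ is a skyscraper, iii) follows.
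\end{proof}

\begin{defn}
The \emph{local Tannaka group} $H_K$ of $K\in\PE$ is the Tannaka group of $\varphi(K)$. The \emph{conductor} of $K$ is the divisor $\sum_a\dim\varphi_a(K)\,[a]$.
\end{defn}

The group $H_K$ is a subgroup of $G_K$, well defined up to conjugacy. The grading of $\VE$ gives a homomorphism from $\TT=\Hom(E(k),\Gm)$ to $H_K$. The punctual objects of $\PE$ form the category $\Rep(\TT)$, and $\det K=\delta_c$, where $c$ is the sum of the conductor.

The hypothesis on the rank enters through the next lemma.

\begin{lem}\label{small}
Let $X=j_*L[1]$ have rank at most two, and suppose that $\rk\varphi_a(X)\geq2$. Then $\varphi_a(X)=L|_{I_a}$ has rank two and no trivial constituent.
\end{lem}

\begin{proof}
We must have $L^{I_a}=0$. Wild inertia acts semisimply and tame inertia is procyclic, so a trivial constituent would produce an invariant vector.
\end{proof}

\section{Stokes Factors on Complex Elliptic Curves}\label{sec2}

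In this section $E=\CC/\Lambda$. We use $\Ql$-sheaves for the complex topology, viewed as periodic sheaves on $\CC$. Among the semisimple ones, the $\ell$-adic sheaves are those with bounded monodromy.

\subsection{Transport of Vanishing Cycles}
Let $X$ be perverse with generic local system $L$. Call a direction $\theta$ \emph{generic} if the closed ray $R_\theta$ contains no nonzero element of the group generated by the singular points under consideration. For such $\theta$, the space of vanishing cycles at $a$ is
\[
\Phi_a(X)=H^0_{a+R_\theta}(\CC,X).
\]
The sum of two parallel rays is a ray, and the resulting cross product makes $\Phi=\bigoplus_{a\in E}\Phi_a$ a fibre functor. This is the Thom--Sebastiani theorem \cite{Ma}. Rotating $\theta$ identifies these fibre functors with each other.

We have the usual maps $u\colon L\to\Phi_a$ and $v\colon\Phi_a\to L$ near $a$. We normalize them so that passing $a$ on the left instead of the right changes parallel transport by $1-vu$. The monodromy $\mu=1-uv$ of $\Phi$ is the effect of a full turn of $\theta$, so it is a tensor automorphism. All local monodromies below are taken with this orientation.

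For a path $c$ between singular points, let $m_c$ be the composite of $v$, transport along $c$, and $u$. For $\gamma\in\CC^\times$, let $m_\gamma$ be the endomorphism of $\Phi(X)$ given on $\Phi_a$ by the segment $[a,a+\gamma]$, with the intermediate singular points passed on the right. For any direction $\vartheta$, the \emph{Stokes factor} is the formal series
\[
\St_\vartheta(X)=1+\sum_{0\neq\gamma\in R_\vartheta}m_\gamma\,q^{|\gamma|}.
\]

\begin{prop}\label{stokes}\mbox{}
\begin{enumerate}[i)]
\item $\St_\vartheta$ is a tensor automorphism of $\Phi$.
\item Let $h\colon E\to\RR/\ZZ$ be a surjective homomorphism whose fibres are circles of direction $\vartheta$, scaled to have length one, with $h$ increasing to the left. Let $A_{t-}$ and $A_{t+}$ be the holonomies of $L$ along the fibres just below and just above $t$. Then the determinant $c_t(X)$ of $\St_\vartheta$ on $\bigoplus_{h(a)=t}\Phi_a(X)$ is
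\[
c_t(X)=\frac{\det(1-qA_{t+})}{\det(1-qA_{t-})}.
\]
Its value at $q=\infty$ is the determinant of $\mu$ on the same space.
\end{enumerate}
\end{prop}

\begin{proof}
i) Let $C$ be a closed cone of angle less than a half turn, with generic edges. Let $\theta$ be a generic direction inside it. The complement in $a+C$ of the rays $b+R_\theta$, for $b\in a+C$ singular, can be pushed out of the cone in the direction $-\theta$. Hence
\[
H^0_{a+C}(\CC,X)=\prod_{b\in a+C}H^0_{b+R_\theta}(\CC,X).
\]
Cross products commute with enlarging the supports. So for two such directions $\theta,\theta'$, the change of basis is a series $\sum_{\gamma\in C}s_\gamma q^\gamma$, with $s_\gamma\colon\Phi_a\to\Phi_{a+\gamma}$, which is multiplicative under convolution.

Let $\theta$ and $\theta'$ tend to $\vartheta$ from the right and from the left. Each $s_\gamma$ stabilizes, to zero if $\gamma\notin R_\vartheta$. When the ray from $a$ sweeps across a singular point $b$, it leaves behind a ray from $b$, whose coefficient is $u$ applied to the section arriving on the right. This is the Picard--Lefschetz formula, and it shows that the limit is $\St_\vartheta$.

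ii) Number the singular points on the circle $1,\dots,n$, and put $A=A_{t-}$. Let $u=(u_i)$ and $v=(v_i)$, and let $N=(u_iv_{i'})_{i>i'}$ be the strictly triangular part of $uv$. Up to conjugation by a diagonal matrix of powers of $q$,
\begin{equation}\label{rational}
\St_\vartheta=1+N+u\,qA(1-qA)^{-1}v.
\end{equation}
Now use $\det(1+PP')=\det(1+P'P)$ and
\[
1-v(1+N)^{-1}u=(1-v_nu_n)\cdots(1-v_1u_1)=A^{-1}A_{t+}.\qedhere
\]
\end{proof}

\subsection{Boundedness of the Monodromy}
Straight segments control all paths.

\begin{lem}\label{paths}
Every $m_c$ is a $\ZZ$-linear combination of products of operators $m_\gamma$ and $\mu^{\pm1}$, restricted to some $\Phi_a$.
\end{lem}

\begin{proof}
Pull $c$ taut. It becomes a polygonal path with vertices at singular points, possibly winding around them. The possible lengths form a discrete set, and we argue by induction on the length. Winding at an endpoint contributes a power of $\mu$. For $n\in\ZZ$ one has $(1-vu)^n=1+vP(\mu)u$ with $P\in\ZZ[x^{\pm1}]$. So changing the way in which $c$ passes an interior vertex changes $m_c$ by products involving only shorter paths. If the polygon has a corner, we pass it on the inner side, and the path can be shortened. Otherwise we pass every vertex on the right and obtain some $m_\gamma$.
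\end{proof}

\begin{prop}\label{bounded}
Let $S$ be semisimple without lisse summand. If $S*S$ has bounded monodromy, then so does $S$.
\end{prop}

\begin{proof}
Consider products $g=\St_{\vartheta_n}(q_n)\mu^{k_n}\cdots\St_{\vartheta_1}(q_1)\mu^{k_1}$ in independent variables $q_i$. The coefficients of $g(S*S)=g(S)\otimes g(S)$ preserve a lattice independent of $g$. Fix a homogeneous basis of $\Phi(S)$. There is then a constant $B$ such that, for every entry $f$ of every $g(S)$, the coefficients of $f^2$ have $\ell$-adic absolute value at most $B$.

If $R_\vartheta\cap\Lambda=0$, the entries of $\St_\vartheta(S)$ are monomials. Otherwise, after rescaling $q$, each is a monomial times a rational function, by \eqref{rational}. This function has no pole in the open unit disc, since its square has bounded coefficients. Hence every $f$ converges for $|q_i|<1$. The Gauss norms of radius less than one are multiplicative, so the coefficients of $f$ are bounded by $\sqrt B$. These coefficients are the entries of the products in Lem.~\ref{paths}. Thus the $m_c$ are uniformly bounded.

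The local system $L$ of $S$ has no subobject or quotient which is lisse on $E$. So the transports of the images of $v$ span a generic stalk of $L$, and finitely many maps ``transport, then $u$'' are jointly injective on it. The module generated by all transports of the image under $v$ of a lattice is therefore bounded, spans the stalk, and is stable under monodromy.
\end{proof}

We also record an analogue of Ramis's density theorem, valid in every rank. It is not used below.

\begin{cor}\label{density}
For $K\in\PE$, the group $G_K$ is the smallest closed subgroup of $\GL(\Phi(K))$ which contains $\mu$ and the image of $\TT$, and has every $\St_\vartheta(K)$ as a point.
\end{cor}

\begin{proof}
This subgroup lies in $G_K$ by Prop.~\ref{stokes}. Let $X\in\langle K\rangle$, and let $W\subset\Phi(X)$ be stable under it. Then $W$ is graded and stable under all $m_c$. The transports of $v(W)$ span a local subsystem $L'$ with $u(L')\subset W$, so $(L',W)$ is a subobject of $X$. Chevalley's theorem concludes.
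\end{proof}

\section{Spinor Sheaves}\label{sec3}

An orthogonal object $X\in\PE$ of dimension $n$ with trivial determinant is a tensor functor $\Rep(\SO_n)\to\PE$. We call $X$ \emph{spin} if this functor extends to $\Rep(\Spin_n)$. For $n$ odd, the image $S$ of the spin representation is a \emph{spinor sheaf} of $X$. Two extensions differ by a character of order at most two, so $S$ is unique up to translation by $E[2]$.

\subsection{Patching and Specialization}\label{sec:patch}
Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$, which we enlarge when necessary. Let $\mathcal K$ be an algebraic closure of its fraction field. We use two standard results.

\smallskip
\noindent\emph{Patching} (\cite[\S3.2]{Ha2}, \cite{Ga}). Let $\mathcal C$ be a smooth proper curve over $R$ with special fibre $C$. Let $\Gamma$ be a profinite group, and consider a $\Gamma$-torsor on $C\smallsetminus\Sigma$, with $\Sigma$ finite. A \emph{local lift} at $x\in\Sigma$ is a $\Gamma$-torsor on the complement of a horizontal divisor $B_x$ in $\operatorname{Spec}\widehat{\mathcal O}_{\mathcal C,x}$, identified with the given torsor on the punctured special fibre. Local lifts at all $x\in\Sigma$ glue with the unique formal lift over $C\smallsetminus\Sigma$ to a $\Gamma$-torsor on $\mathcal C\smallsetminus\bigcup B_x$. The construction is functorial in $\Gamma$, so the profinite case follows from the finite one.

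\smallskip
\noindent\emph{Nearby cycles} (\cite[Thms.~1.7, 1.9]{HS}). Let $\mathcal E$ be a lift of $E$ to $R$, and put $\tilde E=\mathcal E_{\mathcal K}$. The nearby cycles functor $\Psi$ over the valuation ring of $\mathcal K$ preserves constructibility and perversity, and commutes with external products and proper direct images. It therefore gives a tensor functor $\overline{\mathcal P}_{\tilde E}\to\PEb$. The generic stalk of $\Psi(X)$ consists of the invariants of that of $X$ under the inertia group of the special fibre. This inertia group is pro-$p$, and trivial if $p=0$.

\smallskip
In characteristic zero we pass freely to $\CC$. Indeed, a sheaf descends to any algebraically closed field of definition of the curve and of its singular points, and the singular points of a spinor sheaf $S$ are halves of singular points of $S*S$.

\subsection{Existence of Spinor Sheaves}
The only obstruction comes from the grading.

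\begin{thm}\label{spin}
Let $K=j_*L[1]\in\PE$ be irreducible and orthogonal, of dimension $n$ and trivial determinant. If $\TT\to\SO_n$ lifts to $\Spin_n$, then $K$ is spin.
\end{thm}

\begin{proof}
We first show, using neither the determinant nor the grading, that $K\oplus\Delta$ is spin for some punctual orthogonal $\Delta$.

\smallskip
\emph{Step 1: $k=\CC$.} Choose $\Ql\simeq\CC$. Let $E^\natural$ be the moduli space of rank one connections, an affine line bundle over $E$. The Fourier--Mukai transform \cite{La}, \cite{Ro} is an equivalence from $D^b_{\rm coh}(\mathcal D_E)$ to $D^b_{\rm coh}(\mathcal O_{E^\natural})$ which turns convolution into tensor product. All twists of $K$ by rank one local systems have cohomology only in degree zero. So the $\mathcal D$-module of $K$ goes to an orthogonal vector bundle.

The $\delta_e$ with $e\in E[2]$ go to the four orthogonal line bundles. The ring $H^*(E^\natural,\ZZ/2)$ is an exterior algebra on two generators, so the sum of the three nontrivial line bundles has $w_1=0$ and $w_2\neq0$. Hence, for a suitable sum $\Delta$ of such $\delta_e$, the transform of $K\oplus\Delta$ has odd rank $m\geq3$ and $w_1=w_2=0$. It thus comes from a $\Spin_m$-torsor. Let $\mathcal S$ be its spinor bundle, and $\mathcal N$ the inverse transform of $\mathcal S$.

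We claim that $\mathcal N$ is a holonomic module. As a complex of $\mathcal O$-modules it is $R\mathrm{pr}_{E*}(P\otimes\mathcal S)[1]$, where $P$ is a Poincar\'e bundle. It lies in degrees $-1$ and $0$, because $E^\natural$ is affine over a curve. The sheaf $\mathcal H^{-1}(\mathcal N)$ is torsion free, with stalk $H^0(P_\xi\otimes\mathcal S)$ at the generic point $\xi$. The square of a nonzero section would be a nonzero section of $P_{2\xi}\otimes\mathcal S^{\otimes2}$. There is none, since $\mathcal S^{\otimes2}$ is the transform of a module in degree zero, namely a sum of exterior powers of $K\oplus\Delta$. So $\mathcal N$ is a coherent module.

As $\det\mathcal S$ is trivial, the class of $\mathcal S$ in $K_0(E^\natural)=\ZZ\oplus\operatorname{Pic}E$ is a multiple of $[\mathcal O]$. So $[\mathcal N]$ is a multiple of $[\delta_0]$, and $\mathcal N$ has rank zero over the skew field of fractions of $\mathcal D_E$. On a curve this means that $\mathcal N$ is holonomic.

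The analytic de Rham functor commutes with convolution of holonomic complexes, regular or not. Every irreducible representation of $\Spin_m$ is a summand of a tensor power of the spin representation. After semisimplification we therefore get a spinor sheaf $S$ of $K\oplus\Delta$ for the complex topology. Since $S*S$ is $\ell$-adic, so is $S$, by Prop.~\ref{bounded}.

\smallskip
\emph{Step 2: $p>0$.} Lift $E$ to $\mathcal E$ over $R=W(k)$. We shall lift $L$ together with its pairing. The pairing defines a bilinear form on $\pi_*L$ for which both summands of $\pi^*\pi_*L=L\oplus\iota^*L$ are isotropic. Let $N$ be the group preserving this form and the unordered pair of summands. Giving $L$ and its pairing amounts to giving a homomorphism $\pi_1(\PP^1\smallsetminus\Sigma)\to N$ which lifts the character of $\pi$ through $N\to\ZZ/2$. We need local lifts of it whose associated double cover is $\mathcal E\to\PP^1_R$.

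Let $x\in\Sigma$, and let $\Gamma_x$ be the image of $I_x$. Let $A$ be the intersection of the image of wild inertia with $\ker(N\to\ZZ/2)$, and put $Q=\Gamma_x/A$. Choose a coordinate $t$ on $\PP^1_R$ vanishing at $x$. If $x$ is a branch point and $p\neq2$, let $t$ vanish along the branch section.

The $Q$-cover at $x$ is made from the covers $t^{1/m}$ with $p\nmid m$, together with $\pi$ if $p=2$ and $x$ is a branch point. The same covers over $R$ give a $Q$-cover $\alpha$ of an open subset of $\PP^1_R$, which induces the double cover $\mathcal E$ over $R[[t]]$. By Lem.~\ref{embed}~a), the special fibre of $\alpha$ lifts to a $\Gamma_x$-cover with the given monodromy at $x$. By Lem.~\ref{embed}~b), applied to the Gauss valuation of $\mathcal K(t)$, this cover is the reduction of a $\Gamma_x$-cover lifting $\alpha$. The latter is determined by $\alpha$ and a finite cover. So it is defined, and \'etale at the generic point of the special fibre, over a finite extension of $R$. Its restriction to $R[[t]]$ is the required local lift.

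Patching gives a sheaf $\tilde L$ with a pairing on an open subset of $\tilde E$, with the same monodromy group as $L$. The object $\tilde K=j_*\tilde L[1]$ is irreducible and orthogonal. The sheaf $\Psi(\tilde K)$ is generically $L[1]$, so its constituents are $K$ and skyscrapers. By Step 1 some $\tilde K\oplus\tilde\Delta$ is spin. Applying $\Psi$ and semisimplifying, we find that some $K\oplus\Delta$ is spin.

\smallskip
\emph{Step 3.} If two of three special orthogonal representations $X$, $Y$, $X\oplus Y$ of a group lift to the spin group, then so does the third. Here $\det\Delta$ is trivial because $\det K$ is. The restrictions of $K$ and $K\oplus\Delta$ to $\TT$ lift, hence so does that of $\Delta$. As the punctual objects form $\Rep(\TT)$, the object $\Delta$ is spin. Therefore $K$ is spin.
\end{proof}

\section{Sheaves of Rank One and Two with Tannaka Group $G_2$}\label{sec4}

\subsection{The Local Criterion}
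We begin with the possible groups.

\begin{lem}\label{groups}
Let $K\in\PE$ be irreducible of rank at most two.
\begin{enumerate}[i)]
\item If $G_K\simeq G_2$, then $K$ is its seven-dimensional representation.
\item If $K$ is self-dual, $\chi(K)=7$ and $\det K=\delta_0$, then $G_K$ is $G_2$ or $\SO_7$. Every spinor sheaf $S$ of $K$ has $\rk S=\rk K$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $X$ correspond to the seven-dimensional representation. It is not punctual, so $\rk X\geq1$. The representation ring of $G_2$ is generated by $X$ and $\wedge^2X$, and the Dynkin index satisfies the two formulas of Lem.~\ref{rank}. So the rank is proportional to the Dynkin index. Every other nontrivial irreducible representation has at least four times the index of $X$.

ii) Suppose that $G_K^\circ$ is reducible. By \cite[Lem.~1.2.6]{CDRS}, $K$ is invariant under a nonzero translation, which we may take of prime order. So $K$ descends along an \'etale isogeny of prime degree. The descent has $\chi=1$ and is thus punctual, which is absurd.

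Hence $G_K$ is $\SO_7$, $G_2$ or the principal $\PGL_2$, these groups being their own normalizers in $\SO_7$. The last case is excluded as in \cite[Prop.~4.2.3]{CDRS}: if $Y$ is the adjoint representation, then $K=Y^3-2Y^2-Y+1$, so $\rk K=14\rk Y$. Finally $\wedge^2S=K\oplus\wedge^2K$ gives $6\rk S=6\rk K$.
\end{proof}

\begin{prop}\label{criterion}
Let $K\in\PE$ be irreducible and self-dual, of rank at most two, with $\chi(K)=7$. Assume that $H_K$ lies in a conjugate of $G_2\subset\GL_7$. Then the conductor of $K$ is $[0]+\sum_{i=1}^3([a_i]+[-a_i])$ with $a_1+a_2+a_3=0$. Moreover $G_K=G_2$, except possibly when $p\neq2$ and $\varphi_0(K)=\one$.
\end{prop}

\begin{proof}
Two nondegenerate $H_K$-invariant symmetric forms differ by a self-adjoint $H_K$-automorphism, which has a square root that is a polynomial in it. We may therefore assume $H_K\subset G_2\subset\SO_7$ for the form preserved by $G_K$. In particular $\det K=\delta_0$.

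The image of $\TT$ is the product of a torus and at most two cyclic groups. Since $G_2$ is simply connected, this image lies in a maximal torus of $G_2$. This gives the shape of the conductor, and shows that $\dim\varphi_0(K)$ is odd.

The preimage of $G_2$ in $\Spin_7$ is $\{\pm1\}\times G_2$. By Thm.~\ref{spin}, $K$ has a spinor sheaf $S$, and
\[
\varphi(S)=\sigma\star(\one\oplus\varphi(K))
\]
for an object $\sigma$ with $\sigma\star\sigma=\one$. By Prop.~\ref{local}, $\sigma$ is a tame character at a point of $E[2]$. After translating $S$, this point is $0$.

Suppose that $G_K=\SO_7$. Then $S$ is irreducible of rank at most two, and $\varphi_0(S)=\sigma\oplus W$ with $W=\sigma\star\varphi_0(K)\neq0$. By Lem.~\ref{small}, $\sigma$ and $W$ are nontrivial characters. So $p\neq2$ and $\sigma=\rho$. As $S$ is self-dual, $\iota^*W=W^{-1}$. Now $\iota$ acts by $(-1)^m$ on the graded piece of degree $m$ of the ramification filtration, so the Swan conductor of $W$ is zero or odd. It is also even, because $\dim W$ is odd. Thus $W$ is tame, $W=\rho$, and $\varphi_0(K)=\one$.
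\end{proof}

\subsection{Unipotent Monodromy at the Origin}
In this subsection $p\neq2$. For a rank one sheaf $\eta$ on an open subset of $E$, let $\Nm\eta$ be the natural descent of $\eta\otimes\iota^*\eta$ to $\PP^1$. If $\eta$ is tame at $e\in E[2]$, then $\Nm\eta$ has the same tame character at $\pi(e)$.

\begin{defn}\label{datum}
Let $\eps$ be a tame character. A \emph{datum with parameter $\eps$} is a triple $(D,M,\eta)$ as follows.
\begin{enumerate}[i)]
\item $D=[a_1]+[a_2]+[a_3]$, where the $a_i$ are nonzero, not necessarily distinct, and $a_1+a_2+a_3=0$.
\item $M$ is an irreducible lisse sheaf of rank two on an open subset of $\PP^1$. Its Artin conductor on $\mathbb A^1$ is $\pi_*D$, and its monodromy at $\infty$ is $\eps$ times a nontrivial unipotent representation. It is not unipotent at $\pi(a_i)$ if $2a_i=0$.
\item $\eta$ has rank one, is lisse outside $\iota D\cup\{0\}$ and tame at $E[2]$, and satisfies $\Nm\eta\simeq(\det M)^{-1}$.
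\end{enumerate}
We put $K(D,M,\eta)=j_*(\pi^*M\otimes\eta)[1]$.
\end{defn}

No two of the $a_i$ are opposite, so a point of order two occurs at most once in $D$. The norm condition prescribes the local characters of $\eta$, and their tame parts multiply to one. By class field theory, $\eta$ therefore always exists and is unique up to a lisse twist.

The sheaf $L=\pi^*M\otimes\eta$ is irreducible, since the algebraic monodromy group of $M$ contains $\SL_2$. The norm condition gives $\iota^*L\simeq L^\vee$. At $0$, $L$ is unipotent and nontrivial. At $a\in D\smallsetminus E[2]$ and at $-a$, its local monodromy is that of $M$ and of $M^\vee$. At $e\in D\cap E[2]$, the sheaf $M$ has monodromy $\one\oplus\lambda$ with $\lambda\neq\one$, and $L$ has monodromy $\lambda\oplus\lambda^{-1}$. So $K(D,M,\eta)$ has conductor $[0]+D+\iota D$ and satisfies the hypotheses of Lem.~\ref{groups}~ii).

\begin{prop}\label{sign}
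For a datum with parameter $\eps$, the sheaf $K=K(D,M,\eta)$ has a spinor sheaf $S$ such that the constituents of $\varphi_0(S)$ are $\eps$ and $\eps^{-1}$.
\end{prop}

\begin{proof}
\emph{Step 1: $k=\CC$ and $4a_i\neq0$ for all $i$.} We have $\Phi(K)=\Phi_0\oplus U\oplus U^\vee$, where $U$ is the sum of the $\Phi_a$ for $a\in D$. The grading factors through $\SL(U)$, so a spinor sheaf $S$ exists by Thm.~\ref{spin}. As a representation of the preimage of $\GL(U)$ in $\Spin_7$,
\[
\Phi(S)=\kappa\otimes\wedge^\bullet U,\qquad\kappa^2=(\det U)^{-1}.
\]
Translate $S$ so that $\kappa$ sits at the origin. Then $S$ has conductor $2[0]+D+\iota D$, and $\Phi_0(S)=\kappa\oplus\kappa^{-1}$. We show that $\kappa(\mu)=\eps$.

The homomorphisms $h\colon E\to\RR/\ZZ$ with $h(2a_i)=0$ form a subgroup of index at least three. Three such subgroups cannot cover a group, so there is a primitive $h$ with $h(2a_i)\neq0$ for all $i$. The sets $h(D)$, $h(\iota D)$ and $\{0,\frac12\}$ are then pairwise disjoint. The Stokes factor $\St$ along the fibres of $h$ thus preserves $U$ and $U^\vee$. Put $r(q)=\kappa(\St)$. The part of $\Phi(S)$ lying over $h(D)$ is $\kappa\otimes U$, whose determinant is $\kappa$. So Prop.~\ref{stokes}~ii), applied to $S$, gives
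\[
r(0)=1,\qquad r(\infty)=\kappa(\mu).
\]

We now compute $r$ from $K$. The map $\pi$ identifies the annulus $0<h<\frac12$ with the complement of two arcs in $\PP^1$. The arc $h=\frac12$ contains no singular point of $M$, and the arc $h=0$ contains only $\infty$. So the holonomy of $L$ has a single eigenvalue $\alpha$ along the lower boundary, and a single eigenvalue $\beta$ along the upper one. Let
\[
b(q)=\prod_{t\in h(\iota D),\ 0<t<1/2}c_t(K).
\]
At the points of $\iota D$, the sheaves $\det L$ and $\eta$ have the same monodromy. Hence $b(\infty)$ is the product of the local monodromies of $\eta$ in the annulus. This is the contribution of $\eta$ to $\beta/\alpha$, and the contribution of $M$ is $\eps^{-1}$. Thus $\beta/\alpha=\eps^{-1}b(\infty)$. Since $\St$ is orthogonal, $c_{-t}(K)=c_t(K)^{-1}$, and so
\[
r^{-2}=\prod_{t\in h(D)}c_t(K)=b^{-2}\prod_{0<t<1/2}c_t(K)=b^{-2}\Bigl(\frac{1-\beta q}{1-\alpha q}\Bigr)^2.
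\]
As $r(0)=1$, we get $r=b\,(1-\alpha q)/(1-\beta q)$. Therefore $\kappa(\mu)=r(\infty)=\eps$.

\smallskip
\emph{Step 2: lifting the datum.} Let $k$ be arbitrary, with $R$ and $\mathcal E$ as in \S\ref{sec:patch}. We choose local lifts of $M$ with unchanged total conductor. Tame monodromy lifts along a section, and we use this at $\infty$. Since the conductor is at most three and $p$ is odd, there are only two wild types.
\begin{itemize}
\item The sum of a tame character and a character $\lambda(t)\otimes\mathcal L_\psi(f(1/t))$, with $\lambda$ tame and $\deg f\in\{1,2\}$. We replace the Artin--Schreier cover by $w^p=1+(\zeta_p-1)^p\tilde f(1/t)$. This is branched at $t=0$ and at $\deg f$ further points.
\item An irreducible representation with Swan conductor one. It is induced from a character of $k((\sqrt t))$ of the above form with $\deg f=1$. We lift this character and induce. The result has conductor two at $t=0$ and one at one further point.
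\end{itemize}
For $a\in D\smallsetminus E[2]$, the map $\pi$ identifies the residue discs of $a$ and $\pi(a)$. So the local lift can be translated by any point of the formal group of $\mathcal E$. For $e\in D\cap E[2]$, we choose any lift $\tilde e$ of the point $e$, and lift $M$ along the section $\pi(\tilde e)$. The conductors of these local lifts define a divisor $\tilde D$ of degree three which lifts $D$.

Over $\mathcal K$ the formal group is infinite and divisible, so we can arrange that $\tilde D$ sums to zero. We can also arrange that it avoids $\tilde E[4]$. This is automatic if $D=3[a]$. Otherwise each translation can still take infinitely many values, and only finitely many are excluded.

Patching gives $\tilde M$. Next we patch $\eta$. At $-a$, for $a\in D\smallsetminus E[2]$, we use the local lift $\pi^*(\det\tilde M)^{-1}$. At $e\in D\cap E[2]$ and at $0$, we use the tame lifts along $-\tilde e$ and along the zero section. Then $\Nm\tilde\eta\otimes\det\tilde M$ is unramified on $\PP^1$, hence trivial. So $(\tilde D,\tilde M,\tilde\eta)$ is a datum with parameter $\eps$. Step 1 applies to its sheaf $\tilde K$ and gives a spinor sheaf $\tilde S$.

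\smallskip
\emph{Step 3: specialization.} The sheaf $\Psi(\tilde K)$ is generically $L[1]$ and has $\chi=7$, so it is $K$. Hence the semisimplification $S$ of $\Psi(\tilde S)$ is a spinor sheaf of $K$. By Lem.~\ref{groups}, $S$ and $\tilde S$ both have rank two. Therefore $\tilde S$ is unramified along the special fibre. Its only singular point in the residue disc of $0$ is the zero section. By purity and Abhyankar's lemma it is tame along that section, so $\varphi_0(\Psi\tilde S)=\varphi_0(\tilde S)$.
\end{proof}

\subsection{The Classification}
We can now prove the main result.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over an algebraically closed field of characteristic $p\geq0$, and let $K\in\PE$ be irreducible of rank at most two.
\begin{enumerate}[i)]
\item Assume that $p\neq2$, and that $K$ has rank two and is tame at the origin. Then $G_K\simeq G_2$ if and only if $K\simeq K(D,M,\eta)$ for a datum with parameter $\eps=\one$.
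\item In all other cases, $G_K\simeq G_2$ if and only if $K$ is self-dual, $\chi(K)=7$, and $H_K$ lies in a conjugate of $G_2\subset\GL_7$. For $p\neq2$ such a sheaf is wildly ramified.
\end{enumerate}
\end{thm}

\begin{proof}
ii) The conditions are necessary by Lem.~\ref{groups}~i). They are sufficient by Prop.~\ref{criterion}, since $\varphi_0(K)=\one$ means that $K$ has rank two and unipotent monodromy at $0$. For the last claim, it remains to exclude tame sheaves of rank one. The conductor is even at a point of order two, so such a sheaf would be lisse there. It could then not carry an antisymmetric pairing.

\smallskip
i) Let $K=K(D,M,\eta)$ with $\eps=\one$, and let $S$ be given by Prop.~\ref{sign}. It has rank two, and $\varphi_0(S)$ has two trivial constituents. By Lem.~\ref{small} it is reducible. So $G_K\neq\SO_7$, and $G_K=G_2$ by Lem.~\ref{groups}.

Conversely, let $K=j_*L[1]$ have group $G_2$. By Prop.~\ref{criterion}, $\dim\varphi_0(K)$ is odd, so $\varphi_0(K)$ is a tame character. If it were nontrivial, the antisymmetric pairing would be perfect on the lisse line $L^{I_0}$. Hence $\varphi_0(K)=\one$. Thus $H_K$ fixes a non-isotropic vector, whose stabilizer in $G_2$ is $\SL_3$, and
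\[
\varphi(K)=\one\oplus U\oplus U^\vee,\qquad\dim U=3,\quad\det U=\one.
\]
The divisor $D=\sum\dim U_a\,[a]$ has degree three, avoids $0$, and sums to zero. For $e\in D\cap E[2]$, the component $U_e$ is a tame character, and it is nontrivial by Lem.~\ref{small}.

We now descend $L$. Being irreducible with a nontrivial unipotent element, its algebraic monodromy group contains $\SL_2$. As $\iota^*L\simeq L\otimes(\det L)^{-1}$, its projective representation is $\iota$-invariant. It has trivial centralizer, so it descends to an affine open subset of $\PP^1$. There it lifts to $\SL_2$, because $H^2(\ZZ/2)$ vanishes. So $L=\pi^*M\otimes\eta$ for some $M$ and $\eta$. The pairing on $L$ factors through $\pi^*(\det M\otimes\Nm\eta)$, and its antisymmetry says that $\Nm\eta\simeq(\det M)^{-1}$.

We may replace $(M,\eta)$ by $(M\otimes\theta,\eta\otimes\pi^*\theta^{-1})$. The character $\theta$ can have any prescribed monodromy at the points of $\mathbb A^1$, and any prescribed wild part at $\infty$. We choose it as follows.
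\begin{itemize}
\item Over a point which is not a branch point, pick a preimage $a$, in $D$ if possible, and make $\eta$ lisse at $a$. Then $M$ has the local monodromy of $L$ at $a$.
\item At $e\in E[2]$ the sheaf $L$ is tame, so we can make $M$ and $\eta$ tame. If $m_1,m_2$ are the constituents of $M$, then $\eta$ has character $(m_1m_2)^{-1}$, and the constituents of $L$ are $(m_1/m_2)^{\pm1}$. For $e\neq0$ we can thus give $M$ the monodromy $\one\oplus U_e$ if $e\in D$, and trivial monodromy otherwise. For $e=0$ we get $m_1=m_2=:\eps$.
\end{itemize}
Then $(D,M,\eta)$ is a datum with parameter $\eps$.

The spinor sheaves of $K$ are the translates of $\delta_0\oplus K$ by $E[2]$. By Prop.~\ref{sign}, there is $e\in E[2]$ such that $\varphi_e(\delta_0\oplus K)$ has constituents $\eps^{\pm1}$. If $e=0$, then $\eps=\one$ and we are done.

Otherwise $e\in D$ and $U_e=\eps^{\pm1}$. The constituents of $U$ then have dimension at most two, so they are characters. By Prop.~\ref{local}~iii) and $\det U=\one$, their tame parts multiply to one. This product is also the product of the tame parts of $\det M$ on $\mathbb A^1$, which is $\eps^{-2}$. Hence $\eps=U_e=\rho$. Twisting by the quadratic character $\theta$ ramified at $\pi(e)$ and $\infty$ gives a datum for $K$ with parameter $\one$.
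\end{proof}

\subsection{Examples}
We first treat rank two, and then rank one.

\begin{rem}\mbox{}
\begin{enumerate}[1.]
\item For $p\neq2$, the seven-point sheaves of \cite{CDRS} come from the data with seven distinct points, $M$ unipotent at its four singularities, and $\eta$ trivial. For $p=2$ they fall under ii), since $H_K$ is then the image of $\TT$. So Thm.~\ref{main} contains \cite[Thm.~4.2.4]{CDRS}. The alternating trilinear form which Katz asks for is the component in $\wedge^3K$ of the square of the skyscraper $\delta_0\subset S$.
\item Let $p\neq2$, $3a\neq0$ and $4a\neq0$, and take $D=2[a]+[-2a]$. Let $M$ be the local system of the Legendre family, with its multiplicative fibres placed at $\infty$ and $\pi(2a)$, and its additive fibre at $\pi(a)$. Then $j_*\pi^*M[1]$ has five singular points and group $G_2$.
\item Let $p$ be odd, let $a$ have order three, and take $D=3[a]$. For $c\in k^\times$, the pullback of the rank two Kloosterman sheaf under $P\mapsto c/(\pi(P)-\pi(a))$ has three singular points and group $G_2$.
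\end{enumerate}
\end{rem}

\begin{rem}\label{rem:sign}
The two cases of the theorem cannot be merged. Over $\CC$ take
\[
A_1=A_3=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad A_2=A_4=\begin{pmatrix}1&0\\-1&1\end{pmatrix},
\]
so that $A_1A_2A_3A_4=-1$. For general $D$, the tuple $(A_1,A_2,A_3,-A_4)$ defines a datum with $\eta$ trivial and $\eps=\rho$. Its sheaf $K$ is self-dual and has the same local monodromy as a seven-point sheaf. By Prop.~\ref{sign}, $\rho$ occurs in the vanishing cycles of a spinor sheaf, which is therefore not a translate of $\delta_0\oplus K$. Hence $G_K=\SO_7$.
\end{rem}

\begin{prop}\label{rankone}
Let $p$ be odd, and let $E$ be given by $y^2=f(x)=\prod_{i=1}^3(x-e_i)$. Let $c\in k^\times$ and $\zeta^2+\zeta+1=0$, and put
\[
\beta_i=c^2\zeta^{2i},\qquad g=\sum_{i=1}^3\frac{\beta_i\,y}{x-e_i}.
\]
Then the rank one sheaf $K=j_*\bigl(\mathcal L_\rho(y)\otimes\mathcal L_\psi(g)\bigr)[1]$ has Tannaka group $G_2$.
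\end{prop}

\begin{proof}
The function $g$ is odd. It is regular at the origin because $\sum\beta_i=0$, and hence vanishes there. The form $g\,dx/2y$ has a simple pole with residue $\beta_i$ at $(e_i,0)$. So $K$ is self-dual with conductor $[0]+2\sum[(e_i,0)]$. By Lem.~\ref{groups} it suffices to show that $\delta_0\subset\wedge^3K$, that is, $\mathcal H^0(\wedge^3K)_0\neq0$.

The divisors $[P_1]+[P_2]+[P_3]$ with sum zero which avoid $E[2]$ are cut out by the lines $y=l(x)$ with $l(e_i)\neq0$. The coordinates $w_i=l(e_i)/f'(e_i)$ identify the space of these lines with
\[
Z=\{w\in\Gm^3: w_1+w_2+w_3=0\}.
\]
The product $\prod y(P_n)$ is a constant multiple of $w_1w_2w_3$. The residue theorem for $g\,d\log(y-l)$ gives $\sum g(P_n)=\sum\beta_i/w_i$. Put $N_i=\mathcal L_\rho(w)\otimes\mathcal L_\psi(\beta_i/w)$, and let $\widehat N_i$ be its Fourier transform. By Fourier inversion,
\[
\mathcal H^0(\wedge^3K)_0=H^3_c(Z,N_1\boxtimes N_2\boxtimes N_3)=H^2_c(\Gm,\widehat N_1\otimes\widehat N_2\otimes\widehat N_3).
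\]
By the evaluation of Sali\'e sums \cite[\S5.6]{GKM}, $\widehat N_i$ is the direct image of $\mathcal L_\psi(2c\zeta^iz)$ under $z\mapsto z^2$. As $\sum c\zeta^i=0$, the tensor product contains the direct image of the constant sheaf. So this cohomology group is nonzero.
\end{proof}

\end{document}
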